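\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\vol}{\operatorname{vol}}
\title{Parity Vertex Deletion in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parity graph is a graph in which any two induced paths with the same
ends have lengths of the same parity. Parity graphs are perfect, and they
include all bipartite graphs and all distance-hereditary graphs. Deleting
$k$ vertices to reach either of these two subclasses is fixed-parameter
tractable, by Reed, Smith, and Vetta~[2004] and by Eiben, Ganian, and
Kwon~[2018], whereas deleting $k$ vertices to reach a perfect graph is
W[2]-hard. To our knowledge, the case of parity graphs has remained open.

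We show that vertex deletion to parity graphs can be solved
deterministically in $17^k n^{O(1)}$ time on an $n$-vertex graph. Under
the Exponential Time Hypothesis, this is optimal up to the base of the
exponent. For vertex-weighted graphs we obtain a randomized
fixed-parameter algorithm and a polynomial-time $O(\log n)$-approximation.
All three results rest on a characterization of parity graphs by an edge
labeling that sums to zero around every cycle.
\end{abstract}

\section{Introduction}
\label{sec:1}

All graphs are finite, simple, and undirected. A graph is a {\em parity
graph} if, for any two vertices $u$ and $v$, the lengths of all induced
$uv$-paths have the same parity. In the {\em parity vertex deletion}
problem, we are given an $n$-vertex graph $G$ and an integer $k$ with
$0\leq k\leq n$, and we seek at most $k$ vertices whose deletion turns $G$
into a parity graph. Parity graphs can be recognized in polynomial
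time~\cite{BurletU84}, so trying all vertex sets takes $n^{k+O(1)}$ time.
We know of no earlier algorithm in which the exponent of $n$ is
independent of $k$. We give one whose dependence on $k$ is
single-exponential.

\begin{thm}
\label{thm:1.1}
The parity vertex deletion problem can be solved deterministically in
$17^k n^{O(1)}$ time.
\end{thm}

The proof reduces the problem to at most $17^k$ instances of the group
feedback vertex set problem. The reduction retains every solution, not
just some optimal one, and so it applies to weighted graphs as well.

\subsection{Significance of parity vertex deletion}

A standard way to use an algorithm for a graph class outside that class is
to find a few vertices whose deletion puts the input into the class, and
to treat those vertices by brute force. For example, maximum-weight stable
sets and cliques of parity graphs are computable in polynomial
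time~\cite{BurletU84}. By Theorem~\ref{thm:1.1}, they are computable in
$17^k n^{O(1)}$ time in any graph that is $k$ deletions away from a parity
graph, even if the $k$ vertices are not given.

Heggernes, van~'t~Hof, Jansen, Kratsch, and Villanger~\cite{Heggernes13}
studied which classes of perfect graphs allow this approach. They showed
that vertex deletion to perfect graphs and to weakly chordal graphs is
W[2]-hard. On the positive side, Reed, Smith, and Vetta~\cite{ReedSV04}
solved vertex deletion to bipartite graphs, known as {\em odd cycle
transversal}, in $2^{O(k)}n^{O(1)}$ time. Eiben, Ganian, and
Kwon~\cite{EibenGK18} solved vertex deletion to {\em distance-hereditary}
graphs, in which all induced paths with the same ends have equal lengths,
in $37^k n^{O(1)}$ time.

Parity graphs are a natural common generalization of these two classes.
Distance-hereditary graphs are the graphs that Cunningham's split
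decomposition~\cite{Cunningham82} breaks into cliques and stars, and
parity graphs are those that it breaks into cliques and bipartite
graphs~\cite{CiceroneD99}. Eiben et al.~\cite[\S6]{EibenGK18} named parity
graphs as a class to which their work might be extended. The difficulty is
that parity graphs, unlike distance-hereditary graphs, have unbounded
rank-width and, unlike bipartite graphs, are not closed under deleting
edges. Figure~\ref{fig:1} lists our results.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r||c|l|}
\hline
 & earlier bounds known to us & this paper\\
\hline\hline
unweighted, exact & $n^{k+O(1)}$ time & $17^k n^{O(1)}$ time: Theorem~\ref{thm:1.1}\\
\hline
weighted, exact & $n^{k+O(1)}$ time & $2^{k^{O(1)}} n^{O(1)}$ time, randomized: Theorem~\ref{thm:1.2}\\
\hline
weighted, approximate & none & ratio $O(\log n)$: Theorem~\ref{thm:1.3}\\
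\hline
\end{tabular}
\caption{Bounds for parity vertex deletion on an $n$-vertex graph.}
\label{fig:1}
\end{figure}

Odd cycle transversal is in fact a special case of our problem. Replacing
each edge by a path of three edges preserves the minimum size of an odd
cycle transversal and yields a triangle-free graph, and a triangle-free
graph is a parity graph exactly when it is bipartite. The Exponential Time
Hypothesis excludes a $2^{o(k)}n^{O(1)}$-time algorithm for odd cycle
transversal (see~\cite[Chapter~14]{CyganBook}), and hence also for parity
vertex deletion.

\subsection{Implications}

Suppose that each vertex $v$ has a positive integral cost $c(v)$. Running
times may then also depend polynomially on the number of bits in the
costs. Kim, Masa\v{r}\'{\i}k, Pilipczuk, Sharma, and
Wahlstr\"om~\cite{KimMPSW} showed that the weighted group feedback vertex
set problem is fixed-parameter tractable. Our reduction transfers their
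result.

\begin{thm}
\label{thm:1.2}
There is a randomized bounded-error algorithm that, given $G$, $c$, $k$,
and an integer $M$, decides in $2^{k^{O(1)}}n^{O(1)}$ time whether $G$ can
be turned into a parity graph by deleting at most $k$ vertices of total
cost at most $M$.
\end{thm}

When the number of deleted vertices is unrestricted, our characterization
lets us round the natural linear program.

\begin{thm}
\label{thm:1.3}
Given $G$ and $c$, one can find in deterministic polynomial time a vertex
set whose deletion turns $G$ into a parity graph and whose cost is at most
$5+5\ln(n+1)$ times the minimum.
\end{thm}

\subsection{Other related work}

Vertex deletion is also fixed-parameter tractable for chordal
graphs~\cite{Marx10} and, by a recent preprint, for chordal bipartite
graphs~\cite{ChordalBipartite}. For deletion to distance-hereditary
graphs, Kim and Kwon~\cite{KimK21} gave a polynomial kernel, and Agrawal,
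Lokshtanov, Misra, Saurabh, and Zehavi~\cite{AgrawalLMSZ20} gave a
polylogarithmic approximation. Ahn, Kim, and Lee~\cite{AhnKL22} obtained a
constant ratio for the smaller class of ptolemaic graphs.

The {\em group feedback vertex set} problem asks for $k$ vertices meeting
every cycle whose edge labels, taken from a group, have a nontrivial
product. Cygan, Pilipczuk, and Pilipczuk~\cite{CyganPP16} solved it in
$2^{O(k\log k)}n^{O(1)}$ time for arbitrary groups. Iwata, Wahlstr\"om,
and Yoshida~\cite{IwataWY16} lowered the time to $4^k n^{O(1)}$. It
matters to us that these bounds do not depend on the order of the group,
because our groups are exponentially large.

\subsection{Techniques}

In a triangle-free graph, we can label every edge by $1\in\FF$ and ask
that every cycle sum to zero. Triangles spoil this test, since they are
odd and yet allowed. We show that, once two five-vertex subgraphs have
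been removed by branching, the triangles fall into structures that we call
junctions. A junction looks locally like a clique of the split
decomposition, but it need not disconnect the graph. Junctions tell us how
to correct the labels so that triangles sum to zero. We then add
coordinates that detect the cycles leaving a junction through one part and
returning through another. These coordinates follow the encoding of subset
feedback vertex set by Cygan et al.~\cite{CyganPP16}.

One group feedback vertex set instance is still not enough. A solution may
shrink a junction to two parts, after which cycles through the junction
become legal. We handle this according to the rank of the added
coordinates on the cycle space. If the rank is $O(k)$, then $O(k)$ guesses
determine which coordinates still apply. If the rank is larger, then we
extract a subgraph with so many independent cycles that every solution
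must carry a constant fraction of an explicit vertex weighting. The latter
argument extends the degree-proportional sampling of Becker, Bar-Yehuda,
and Geiger~\cite{BeckerBG00} for feedback vertex sets. As in Cao's
algorithm for that problem~\cite{Cao18}, we avoid randomness by examining
the heaviest vertices first.

\subsection{Road map}

Section~\ref{sec:2} fixes notation and states the published results that
we use. Section~\ref{sec:3} gives our characterization and our algorithm,
and reduces Theorem~\ref{thm:1.1} to two lemmas. Sections~\ref{sec:4}
and~\ref{sec:5} prove these lemmas. Section~\ref{sec:6} proves
Theorems~\ref{thm:1.2} and~\ref{thm:1.3}. Section~\ref{sec:7} lists open
questions.

\section{Background}
\label{sec:2}

\subsection{Preliminaries}

Let $G[U]$ be the subgraph of $G$ induced by a vertex set $U$, and let
$G-U=G[V(G)\setminus U]$. For a function $w$ on vertices or edges, $w(U)$
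is the sum of $w$ over the set $U$. Two disjoint vertex sets are
{\em complete} to each other if all edges between them are present.

A {\em hole} is an induced cycle of length at least four. It is {\em odd}
if its length is odd. A {\em cap} consists of a hole and one more vertex,
the {\em apex}, whose neighbors on the hole are exactly the two ends of
one edge. A {\em house} is a cap whose hole has length four. A {\em gem}
consists of an induced four-vertex path and one more vertex adjacent to
all four. When we say that a graph has a cap, house, or gem, we mean an
induced one. A graph is {\em plain} if it has no gem and no house. A
{\em solution} of $G$ is a set $S\subseteq V(G)$ such that $G-S$ is a
parity graph. It is a {\em $k$-solution} if $|S|\leq k$.

The {\em cycle space} of a graph $H$ is the vector space over $\FF$
spanned by the edge sets of its cycles. Its dimension $\mu(H)$ equals
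$|E(H)|-|V(H)|$ plus the number of components of $H$. The fundamental
cycles of any maximal spanning forest form a basis. Deleting a vertex of
degree $d$ lowers $\mu$ by at most $\max\{d-1,0\}$.

A {\em labeling} of $G$ is a map $\lambda\colon E(G)\to\FF^d$. For a cycle
$C$, we write $\lambda(C)$ for $\lambda(E(C))$. A subgraph is
{\em $\lambda$-balanced} if $\lambda(C)=0$ for each of its cycles $C$, or
equivalently if $\lambda$ vanishes on its cycle space. A chord splits a
cycle into two shorter cycles whose sum is the original one. Hence, from a
cycle $C$ with $\lambda(C)\ne 0$, we can obtain in polynomial time an
induced cycle $C'$ with $V(C')\subseteq V(C)$ and $\lambda(C')\neq 0$. In
particular, an induced subgraph is $\lambda$-balanced if and only if
$\lambda$ vanishes on its triangles and holes.

\subsection{Burlet and Uhry's characterization}

An {\em obstruction} is a gem, a cap, or an odd hole. Burlet and
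Uhry~\cite{BurletU84} showed that a graph is a parity graph if and only if
each of its odd cycles of length at least five has two crossing chords. We
use the following well-known form of their theorem and include the short
translation.

\begin{lem}[Burlet and Uhry~\cite{BurletU84}]
\label{lem:2.1}
A graph is a parity graph if and only if it has no obstruction.
\end{lem}

\begin{proof}
Each obstruction contains an odd cycle of length at least five without
crossing chords: take the hole if the obstruction is a cap with an odd
hole, and the Hamiltonian cycle otherwise.

Conversely, let $D$ be such a cycle. Draw $D$ as a convex polygon. Its
chords cut the polygon into faces. Each face is an induced cycle, and the
faces form a tree in which two faces are adjacent if they share a chord.
Since $D$ is odd, some face is odd. Assume that no face is an odd hole, so
that some face is a triangle. If some face is a hole, then some triangular
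face is adjacent to a face that is a hole, and the two induce a cap.
Otherwise, there are at least three faces, all of them triangles. Three
faces forming a path in the tree induce a gem.
\end{proof}

\subsection{Group feedback vertex sets}

We need the following two results for the group $\FF^d$. Both hold for any
group whose operations are supplied by an oracle.

\begin{lem}[Iwata, Wahlstr\"om, and Yoshida~\cite{IwataWY16}]
\label{lem:2.2}
Given an $n$-vertex graph $G$, a labeling $\lambda\colon E(G)\to\FF^d$,
and an integer $k$, a deterministic $4^k(n+d)^{O(1)}$-time algorithm finds
a set $S$ of at most $k$ vertices such that $G-S$ is $\lambda$-balanced,
or reports that there is none.
\end{lem}

\begin{lem}[Kim, Masa\v{r}\'{\i}k, Pilipczuk, Sharma, and Wahlstr\"om~\cite{KimMPSW}]
\label{lem:2.3}
Given in addition positive integral vertex costs $c$ and an integer $M$, a
randomized bounded-error $2^{k^{O(1)}}(n+d)^{O(1)}$-time algorithm decides
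whether there is such a set $S$ with $c(S)\leq M$.
\end{lem}

\section{Our characterization via junctions}
\label{sec:3}

A {\em junction} of $G$ is a set $J$ of at least three pairwise disjoint
nonempty vertex sets, called its {\em parts}, that satisfies the following
Conditions~J. Here $V(J)$ denotes the union of the parts.
\begin{enumerate}[label={\em J\arabic*:},leftmargin=*]
\item Any two distinct parts are complete to each other.
\item No vertex outside $V(J)$ has neighbors in two distinct parts.
\end{enumerate}
An edge {\em crosses} $J$ if its ends are in distinct parts. A triangle
{\em spans} $J$ if its vertices are in three distinct parts. Conditions~J
imply that
\begin{equation}
\label{eq:1}
\text{if a triangle $t$ spans $J$, then $V(J)$ is the set of vertices with
at least two neighbors in $t$.}
\end{equation}
A {\em junction system} of $G$ is a set $\JJ$ of junctions such that each
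triangle of $G$ spans exactly one member of $\JJ$. Every junction is
spanned by some triangle, so $|\JJ|\leq n^3$.

A {\em side} of $\JJ$ is a pair $f=(J,A)$ with $J\in\JJ$ and $A\in J$. For
each edge $e$, define the following elements of $\FF$:
\begin{align*}
\delta_f(e)&=
\begin{cases}
1&\text{if $e$ has one end in $A$ and the other in $V(J)\setminus A$,}\\
0&\text{otherwise,}
\end{cases}\\
\pi(e)&=1+|\{J\in\JJ: \text{$e$ crosses $J$}\}| \pmod 2.
\end{align*}
Let $\lambda_\JJ$ be the labeling whose coordinates are $\pi$ and all
$\delta_f$. It has at most $n^4+1$ coordinates. A solution $S$ is
{\em regular} for $\JJ$ if $G-S$ is $\delta_f$-balanced for every side $f$
of $\JJ$. Our characterization is as follows.

\begin{thm}
\label{thm:3.1}
Let $\JJ$ be a junction system of $G$.
\begin{enumerate}[label=(\arabic*)]
\item $G$ is a parity graph if and only if $G$ is $\lambda_\JJ$-balanced.
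\item A set $S\subseteq V(G)$ is a solution that is regular for $\JJ$ if
and only if $G-S$ is $\lambda_\JJ$-balanced.
\end{enumerate}
\end{thm}

Regular solutions can be far from optimal. Replace each vertex of a
six-vertex cycle by a stable set of $q$ vertices, making consecutive sets
complete to each other. Add a vertex $z$ whose neighborhood is the union
of two consecutive sets $A$ and $B$. The single junction $\{A,B,\{z\}\}$
forms a junction system. The set $\{z\}$ is a solution, since its deletion
leaves a bipartite graph. A regular solution, however, must contain one of
the six stable sets.

We therefore update the junction system as vertices are deleted. For
$Y\subseteq V(G)$, obtain $\JJ-Y$ from $\JJ$ by removing $Y$ from all
parts, discarding the empty parts, and discarding each junction left with
fewer than three parts. Conditions~J are inherited, and each triangle of
$G-Y$ still spans exactly one junction. Thus $\JJ-Y$ is a junction system
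of $G-Y$. Call a side $(J,A)$ of $\JJ$ {\em $Y$-live} if $A$ and at least
two other parts of $J$ have a vertex outside $Y$. The sides of $\JJ-Y$
correspond to the $Y$-live sides of $\JJ$, and corresponding sides label
the edges of $G-Y$ identically. The coordinate $\pi$ of $\lambda_{\JJ-Y}$
is computed afresh from $\JJ-Y$.

\subsection{Two major lemmas and our algorithm}

\begin{lem}
\label{lem:3.2}
Every plain graph has a junction system, and one can be computed in
polynomial time.
\end{lem}

Each $\delta_f$ is a linear form on the cycle space of $G$. The {\em rank}
of $\JJ$ is the dimension of the space spanned by these forms. It can be
computed by Gaussian elimination on the matrix of their values on a basis
of fundamental cycles.

\begin{lem}
\label{lem:3.3}
Given an $n$-vertex graph $G$ and a junction system of $G$ of rank more
than $5k/2$, one can compute in polynomial time an ordering
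$v_1,\ldots,v_n$ of $V(G)$ such that each $k$-solution $S$ of $G$
satisfies $|S\cap\{v_1,\ldots,v_j\}|>3j/20$ for some
$j\in\{1,\ldots,n\}$.
\end{lem}

A binary word is {\em dense} if more than a $3/20$ fraction of its letters
are ones. That is, a word with $i$ ones and $z$ zeros is dense if
$17i>3z$. A word is {\em leading} if it is dense and none of its proper
prefixes is dense.

Fix the input $(G,k)$. A {\em task} is a pair $(X,\lambda)$, where $X$ is
a set of at most $k$ vertices and $\lambda$ is a labeling of $G-X$. The
task {\em accepts} a set $S\subseteq V(G)$ if $X\subseteq S$, $|S|\leq k$,
and $G-S$ is $\lambda$-balanced. The following recursive algorithm, started
as $\mathrm{A}(\varnothing)$, outputs a list of tasks.

\medskip\noindent
\fbox{\em Algorithm $\mathrm{A}(Z)$}\quad Let $G'=G-Z$ and $k'=k-|Z|$.
\begin{enumerate}[label={\em Step A\arabic*:},leftmargin=*]
\item If $G'$ is not plain, then find a gem or house of $G'$. Provided
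that $k'\geq 1$, call $\mathrm{A}(Z\cup\{v\})$ for each of its five
vertices $v$. Skip the remaining steps.
\item Obtain a junction system $\JJ$ of $G'$ by Lemma~\ref{lem:3.2}, and
compute its rank $r$.
\item If $r\leq 5k'/2$, then call $\mathrm{B}(\varnothing,\varnothing)$.
\item If $r>5k'/2$, then obtain an ordering $v_1,v_2,\ldots$ of $V(G')$ by
Lemma~\ref{lem:3.3}. For each leading word $b_1\cdots b_j$ with
$j\leq|V(G')|$ and at most $k'$ ones, call
$\mathrm{A}(Z\cup\{v_i:b_i=1\})$.
\end{enumerate}

Subroutine~B uses the $Z$, $G'$, $k'$, and $\JJ$ of the call of
Algorithm~A that started it. Its arguments are a set $Y\subseteq V(G')$
and a set $K$ of sides of $\JJ$. A side $f$ {\em depends} on $K$ if
$\delta_f$ lies in the span of $\{\delta_g:g\in K\}$, all regarded as
linear forms on the cycle space of $G'$.

\medskip\noindent
\fbox{\em Subroutine $\mathrm{B}(Y,K)$}
\begin{enumerate}[label={\em Step B\arabic*:},leftmargin=*]
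\item If every $Y$-live side depends on $K$, then output the task
$(Z\cup Y,\lambda_{\JJ-Y})$ and skip the remaining steps.
\item Choose a $Y$-live side $f=(J,A)$ that does not depend on $K$. Choose
vertices $u,u'\notin Y$ from two distinct parts of $J$ other than $A$.
\item Call $\mathrm{B}(Y,K\cup\{f\})$. If $|Y|<k'$, then also call
$\mathrm{B}(Y\cup\{u\},K)$ and $\mathrm{B}(Y\cup\{u'\},K)$.
\end{enumerate}

\subsection{Proving Theorem~\ref{thm:3.1} and reducing
Theorem~\ref{thm:1.1} to Lemmas~\ref{lem:3.2} and~\ref{lem:3.3}}

We first compute the labels of induced cycles.

\begin{lem}
\label{lem:3.4}
Let $\JJ$ be a junction system of $G$.
\begin{enumerate}[label=(\arabic*)]
\item $\lambda_\JJ(t)=0$ for each triangle $t$.
\item If $C$ is a hole with $\delta_f(C)=0$ for all sides $f$, then
$\pi(C)$ is the parity of the length of $C$.
\item If $C$ is the hole of a cap, then $\delta_f(C)=1$ for some side $f$.
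\item If $C$ is a hole with $\delta_f(C)=1$ for a side $f=(J,A)$, then $C$
meets $A$ and exactly one other part $B$ of $J$. Moreover,
$G[V(C)\cup\{z\}]$ has a cap for each $z\in V(J)\setminus(A\cup B)$.
\item $G$ has no gem.
\end{enumerate}
\end{lem}

\begin{proof}
Statement~1: Let $J\in\JJ$. If no edge of $t$ crosses $J$, then
$\delta_{(J,A)}(t)=0$ for all $A\in J$. Otherwise, Condition~J2 puts all
three vertices of $t$ in $V(J)$. In that case $\delta_{(J,A)}(t)$ counts
the edges of $t$ with exactly one end in $A$, an even number. Also, three
edges of $t$ cross $J$ if $t$ spans $J$, and zero or two edges do so
otherwise. As $t$ spans exactly one junction of $\JJ$, we get
$\pi(t)=3+3=0$.

Statement~2: A hole contains no triangle, so by Condition~J1 it meets at
most two parts of any $J\in\JJ$. If $C$ meets a part $A$ of $J$, then the
edges of $C$ crossing $J$ are exactly those labeled $1$ by
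$\delta_{(J,A)}$. Hence each junction is crossed by an even number of
edges of $C$, and the statement follows from the definition of $\pi$.

Statement~3: Let $z$ be the apex, with neighbors $u$ and $v$ on $C$. The
triangle $zuv$ spans some $J\in\JJ$. Each vertex of $C$ other than $u$ and
$v$ has at most one neighbor in this triangle, so
$V(C)\cap V(J)=\{u,v\}$ by~\eqref{eq:1}. Thus $\delta_{(J,A)}(C)=1$ for
the part $A$ containing $u$.

Statement~4: Since $\delta_f(C)=1$, the hole $C$ meets $A$ and another
part $B$. It meets no third part, as noted above. Since $C$ is induced,
$\delta_f(C)$ is the parity of $|V(C)\cap A|\cdot|V(C)\cap B|$. Both
factors are therefore odd. Both are at most two, because each vertex of
$C$ has only two neighbors on $C$. Hence $C$ meets $V(J)$ in exactly two
vertices $u\in A$ and $v\in B$, which are adjacent.

Let $P$ be the path $C-\{u,v\}$, with end $u'$ adjacent to $u$ and end
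$v'$ adjacent to $v$. The vertex $z$ is adjacent to $u$ and $v$ by
Condition~J1, and is adjacent to neither $u'$ nor $v'$ by Condition~J2. If
$z$ has no neighbor on $P$, then $C$ and $z$ form a cap. Otherwise, let
$q$ be the neighbor of $z$ on $P$ closest to $u'$. It is an internal
vertex of $P$. Then $z$, $u$, and the $u'q$-subpath of $P$ induce a hole,
on which the neighbors of $v$ are exactly $u$ and $z$. This is a cap with
apex $v$.

Statement~5: Suppose that $v$ is adjacent to all vertices of an induced
path $abcd$. The triangle $vbc$ spans a junction $J$, and $a,d\in V(J)$
by~\eqref{eq:1}. As $a$ is not adjacent to $c$, it lies in the part
containing $c$. Likewise, $d$ lies in the part containing $b$.
Condition~J1 then makes $a$ and $d$ adjacent, a contradiction.
\end{proof}

A {\em guard pair} of a side $(J,A)$ consists of two vertices from two
distinct parts of $J$ other than $A$. Every side has a guard pair, since a
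junction has at least three parts.

\begin{lem}
\label{lem:3.5}
Let $f$ be a side of a junction system of $G$. If a solution $S$ of $G$ is
disjoint from some guard pair of $f$, then $G-S$ is $\delta_f$-balanced.
\end{lem}

\begin{proof}
Otherwise, $G-S$ has an induced cycle $C$ with $\delta_f(C)=1$. By
Lemma~\ref{lem:3.4}(1), $C$ is a hole. Let $A$ and $B$ be as in
Lemma~\ref{lem:3.4}(4). Some vertex $z$ of the guard pair lies outside
$A\cup B$. Then the induced subgraph $G[V(C)\cup\{z\}]$ of $G-S$ has a
cap, contradicting Lemma~\ref{lem:2.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3.1}]
We begin with Statement~2. If $G-S$ is $\lambda_\JJ$-balanced, then it has
no odd hole, no cap, and no gem by Statements~2, 3, and~5 of
Lemma~\ref{lem:3.4}, respectively. So $S$ is a solution by
Lemma~\ref{lem:2.1}, and it is regular by definition. Conversely, let $S$
be a regular solution. Each hole $C$ of $G-S$ has even length and
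satisfies $\delta_f(C)=0$ for all sides $f$. Thus $\lambda_\JJ(C)=0$ by
Lemma~\ref{lem:3.4}(2). Together with Lemma~\ref{lem:3.4}(1), this shows
that $G-S$ is $\lambda_\JJ$-balanced.

Statement~1 is the case $S=\varnothing$: if the empty set is a solution,
then it is regular by Lemma~\ref{lem:3.5}.
\end{proof}

The next lemma analyzes Algorithm~A, assuming Lemmas~\ref{lem:3.2}
and~\ref{lem:3.3}.

\begin{lem}
\label{lem:3.6}
Let $\mathcal{T}$ be the list of tasks output by
$\mathrm{A}(\varnothing)$.
\begin{enumerate}[label=(\arabic*)]
\item A set is a $k$-solution of $G$ if and only if some task of
$\mathcal{T}$ accepts it.
\item $\sum_{(X,\lambda)\in\mathcal{T}}4^{k-|X|}\leq 17^k$, and
$\mathrm{A}(\varnothing)$ runs in $17^kn^{O(1)}$ time.
\end{enumerate}
\end{lem}

\begin{proof}
Statement~1: In each task $(X,\lambda)$ of $\mathcal{T}$, the labeling
$\lambda$ comes from a junction system of $G-X$. By
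Theorem~\ref{thm:3.1}(2) applied to $G-X$, every accepted set is a
$k$-solution of $G$.

Conversely, let $S$ be a $k$-solution of $G$. A call $\mathrm{A}(Z)$ is
{\em faithful} if $Z\subseteq S$. A call $\mathrm{B}(Y,K)$ is
{\em faithful} if $Z\cup Y\subseteq S$ and $G-S$ is $\delta_g$-balanced
for all $g\in K$. In a faithful call, $S\setminus Z$ is a $k'$-solution of
$G'$. The initial call is faithful, and the recursion is finite, as shown
below. So it suffices to show that each faithful call either makes a
faithful call or outputs a task accepting $S$.

In Step~A1, the set $S$ meets the gem or house by Lemma~\ref{lem:2.1}. In
Step~A3, the new call is faithful by definition. In Step~A4,
Lemma~\ref{lem:3.3} shows that the characteristic word of $S\setminus Z$
along the ordering has a dense prefix. The shortest such prefix is leading
and has at most $k'$ ones, so it gives a faithful call.

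In Step~B3, if $G-S$ is $\delta_f$-balanced, then the first call is
faithful. If not, then $S$ contains $u$ or $u'$ by Lemma~\ref{lem:3.5}
applied to $G'$. This implies $|Y|<k'$, and one of the other two calls is
faithful. Finally, if Step~B1 outputs a task, then $G-S$ is
$\delta_f$-balanced for every $Y$-live side $f$, by linearity. Hence
$S\setminus(Z\cup Y)$ is a solution of $G'-Y$ that is regular for
$\JJ-Y$. By Theorem~\ref{thm:3.1}(2), the task accepts $S$.

Statement~2: The forms $\delta_g$ with $g\in K$ are always linearly
independent, so $|K|\leq r\leq n^2$. Every recursive call other than the
one in Step~A3 enlarges $Z$, $Y$, or $K$. Thus the recursion has depth
$O(n^2)$. Define the {\em potential} of a call to be
\[
17^{k'}\quad\text{for $\mathrm{A}(Z)$},\qquad\qquad
(7/5)^{r-|K|}\cdot 7^{k'-|Y|}\quad\text{for $\mathrm{B}(Y,K)$}.
\]
We claim that the potential of each call is at least the total potential
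of the calls that it makes. For Step~A1, this follows from $5\leq17$. For
Step~A3, it follows from $7\cdot(7/5)^{5/2}<17$. For Step~B3, it follows
from $5/7+2/7=1$.

For Step~A4, consider an infinite random binary sequence whose letters are
independently equal to one with probability $3/20$. Since
$(3/20)\cdot(17/20)^{17/3}>0.0597>1/17$, for every integer $i\geq0$,
\begin{equation}
\label{eq:2}
\begin{minipage}{0.8\textwidth}
a word with at most $i$ ones and at most $17i/3$ zeros is a prefix of the
random sequence with probability at least $17^{-i}$.
\end{minipage}
\end{equation}
A leading word with $i$ ones has fewer than $17i/3$ zeros, and at most one
leading word is a prefix of the sequence. Therefore the sum of $17^{-i}$
over all leading words, where $i$ is the number of ones of the word, is at
most one. This proves the claim.

A call that outputs a task $(X,\lambda)$ is a leaf of the recursion and
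has potential at least $7^{k-|X|}$. The potentials of the leaves add up to
at most $17^k$, which gives the stated inequality. For the running time,
every step except Step~A4 takes polynomial time apart from its recursive
calls. Step~A4 finds its words by a depth-first search through the words
of length at most $n$ with at most $k'$ ones and at most $17k'/3$ zeros.
By~\eqref{eq:2}, there are at most $17^{k'}$ such words of each length. So
the work within any call is at most $n^{O(1)}$ times its potential. The
calls at any one depth have total potential at most $17^k$, and there are
$O(n^2)$ depths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
For each task $(X,\lambda)$ output by $\mathrm{A}(\varnothing)$, apply
Lemma~\ref{lem:2.2} to $G-X$, $\lambda$, and $k-|X|$. If some application
returns a set $S$, then output $X\cup S$. Otherwise, report that $G$ has
no $k$-solution. The answer is correct by Lemma~\ref{lem:3.6}(1), and the
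total time is $17^kn^{O(1)}$ by Lemma~\ref{lem:3.6}(2).
\end{proof}

\section{Proving Lemma~\ref{lem:3.2}}
\label{sec:4}

We first find a junction for one triangle. We then make the choice
canonical, so that the junctions of different triangles fit together.

\begin{lem}
\label{lem:4.1}
Each triangle of a plain graph $G$ spans some junction of $G$.
\end{lem}

\begin{proof}
Let the triangle be $a_1a_2a_3$. The {\em cells} of a vertex set $W$ are
the vertex sets of the components of the complement of $G[W]$. Distinct
cells are complete to each other. Choose an inclusion-maximal set
$W\supseteq\{a_1,a_2,a_3\}$ such that $a_1$, $a_2$, and $a_3$ lie in three
distinct cells of $W$. For a vertex $q\notin W$, let $N_W(q)$ be its set
of neighbors in $W$. Call $q$ {\em wide} if $N_W(q)$ meets at least two
cells.

\smallskip
Claim~1: {\em Each $q\notin W$ has non-neighbors in at least two of the
three cells containing $a_1$, $a_2$, and $a_3$.}

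The cells of $W\cup\{q\}$ arise by merging $q$ with all cells of $W$ that
contain a non-neighbor of $q$. So the claim follows from the maximality of
$W$.

\smallskip
Claim~2: {\em If $q$ is wide, then $N_W(q)$ is a union of cells and
contains at most one of $a_1$, $a_2$, and $a_3$.}

Suppose that a cell $B$ contains both a neighbor and a non-neighbor of
$q$. The complement of $G[B]$ is connected, so there are nonadjacent
vertices $b,b'\in B$ such that $q$ is adjacent to $b$ and not to $b'$. In
$W\setminus B$, the vertex $q$ has a neighbor $c$ because it is wide, and
a non-neighbor $d$ by Claim~1. We may take $c$ and $d$ in distinct cells.
Indeed, if they share a cell, then choose any vertex from a third cell
other than $B$ and theirs, and let it replace $c$ or $d$ according to
whether it is adjacent to $q$. Now $qbdb'$ is an induced path, and $c$ is
adjacent to all four of its vertices. This is a gem, a contradiction.
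Hence $N_W(q)$ is a union of cells, and the rest of the claim follows from
Claim~1.

\smallskip
Claim~3: {\em If $q$ and $q'$ are wide, then $N_W(q)$ and $N_W(q')$ are
disjoint or one contains the other.}

Otherwise, choose $b\in N_W(q)\setminus N_W(q')$,
$b'\in N_W(q')\setminus N_W(q)$, and $c\in N_W(q)\cap N_W(q')$. By
Claim~2, some $a_i$ lies in neither set. Also by Claim~2, the vertices
$b$, $b'$, $c$, and $a_i$ lie in four distinct cells, so they are pairwise
adjacent. If $q$ and $q'$ are nonadjacent, then the induced path $qbb'q'$
and the vertex $c$ form a gem. If they are adjacent, then the hole
$qbb'q'q$ and the apex $a_i$ form a house. Both cases are impossible in a
plain graph.

\smallskip
Consider the family consisting of the cells and the sets $N_W(q)$ for all
wide $q$. By Claims~2 and~3, any two members are disjoint or nested. So
the maximal members form a partition $J$ of $W$. Each part is a union of
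cells, which gives Condition~J1. For every $q\notin W$, wide or not,
$N_W(q)$ is contained in one member of the family, which gives
Condition~J2. By Claim~2, the vertices $a_1$, $a_2$, and $a_3$ lie in
three distinct parts. Thus $J$ is a junction spanned by $a_1a_2a_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:3.2}]
For a triangle $t$ of the plain graph $G$, let $W(t)$ be the set of
vertices with at least two neighbors in $t$. Call two distinct vertices of
$W(t)$ {\em linked} if they are nonadjacent or have a common neighbor
outside $W(t)$. Let $J(t)$ be the partition of $W(t)$ into the components
of the graph of linked pairs. This partition satisfies Conditions~J,
depends only on the set $W(t)$, and is computable in polynomial time.

By Lemma~\ref{lem:4.1}, $t$ spans some junction $J$, and $V(J)=W(t)$
by~\eqref{eq:1}. Conditions~J for $J$ say that linked vertices lie in the
same part of $J$. Thus $J(t)$ refines $J$, and so $J(t)$ is a junction
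spanned by $t$.

Let $\JJ$ be the set of all $J(t)$, with repetitions removed. If $t$ spans
$J(t')$ for a triangle $t'$, then $W(t)=W(t')$ by~\eqref{eq:1}, and hence
$J(t)=J(t')$. Therefore each triangle spans exactly one member of $\JJ$.
\end{proof}

\section{Proving Lemma~\ref{lem:3.3}}
\label{sec:5}

The ordering comes from the following vertex weighting.

\begin{lem}
\label{lem:5.1}
Given a graph $G$ and a junction system of $G$ of rank $r\geq1$, one can
compute in polynomial time nonnegative integral vertex weights $w$ such
that $w(V(G))\leq4r$ and $w(S)\geq r-|S|$ for every solution $S$ of $G$.
\end{lem}

\begin{proof}
Let $F$ be a maximal spanning forest of $G$. For each edge $e$ outside
$F$, let $C_e$ be its fundamental cycle. The matrix with entries
$\delta_f(C_e)$ has rank $r$. By Gaussian elimination, find sides
$f_1,\ldots,f_r$ and edges $e_1,\ldots,e_r$ that index a nonsingular
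submatrix. Obtain $H$ from $F$ by adding $e_1,\ldots,e_r$ and then
repeatedly deleting vertices of degree at most one. The graph $H$ is a
subgraph of $G$, not necessarily induced. Its cycle space has the basis
$C_{e_1},\ldots,C_{e_r}$. Hence $\mu(H)=r$, and
\begin{equation}
\label{eq:3}
\text{the linear map $(\delta_{f_1},\ldots,\delta_{f_r})$ is injective on
the cycle space of $H$.}
\end{equation}

Choose a guard pair $P_i$ of each side $f_i$, and let $\tau(v)$ be the
number of indices $i$ with $v\in P_i$. Writing $d_H(v)\geq 2$ for the
degree of a vertex $v$ of $H$, define
\[
w(v)=
\begin{cases}
\tau(v)+d_H(v)-2&\text{if $v\in V(H)$,}\\
\tau(v)&\text{otherwise.}
\end{cases}
\]
The total weight is $2r+2(|E(H)|-|V(H)|)\leq 2r+2\mu(H)=4r$.

Let $S$ be a solution of $G$, and let $H'=H-(S\cap V(H))$. We bound
$\mu(H')$ from both sides. If $S\cap P_i=\varnothing$, then $\delta_{f_i}$
vanishes on the cycle space of $G-S$ by Lemma~\ref{lem:3.5}, and hence on
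that of $H'$. At most $\tau(S)$ indices $i$ have
$S\cap P_i\neq\varnothing$. By~\eqref{eq:3}, the forms with these indices
define an injective map on the cycle space of $H'$, so
\[
\mu(H')\leq\tau(S).
\]
On the other hand, deleting the vertices of $S\cap V(H)$ from $H$ one at a
time shows that
\[
\mu(H')\geq r-\sum_{v\in S\cap V(H)}(d_H(v)-1).
\]
Combining the two bounds gives $w(S)\geq r-|S\cap V(H)|\geq r-|S|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:3.3}]
Let $r>5k/2$ be the rank, and let $w$ be as in Lemma~\ref{lem:5.1}. Order
the vertices so that $w(v_1)\geq\cdots\geq w(v_n)$. Put $w_j=w(v_j)$ and
$w_{n+1}=0$. Each $k$-solution $S$ satisfies
\[
w(S)\geq r-k>\frac{3r}{5}\geq\frac{3}{20}\,w(V(G)).
\]
Summation by parts turns this into
\[
\sum_{j=1}^{n}(w_j-w_{j+1})
\left(|S\cap\{v_1,\ldots,v_j\}|-\frac{3j}{20}\right)
= w(S)-\frac{3}{20}\,w(V(G))>0.
\]
The first factor of each term is nonnegative, so the second factor of some
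term is positive.
\end{proof}

With Lemmas~\ref{lem:3.2} and~\ref{lem:3.3} established,
Theorem~\ref{thm:1.1} is proved.

\section{Algorithms for vertex-weighted graphs}
\label{sec:6}

Section~\ref{sec:6.1} gives the exact algorithm, and Section~\ref{sec:6.2}
gives the approximation algorithm.

\subsection{Proving Theorem~\ref{thm:1.2}}
\label{sec:6.1}

By Lemma~\ref{lem:3.6}(1), $G$ has a $k$-solution of cost at most $M$ if
and only if some task $(X,\lambda)$ output by $\mathrm{A}(\varnothing)$
accepts a set of cost at most $M$. For each task with $c(X)\leq M$, we
test this by applying Lemma~\ref{lem:2.3} to $G-X$ and $\lambda$ with
bounds $k-|X|$ and $M-c(X)$. By Lemma~\ref{lem:3.6}(2), there are at most
$17^k$ tasks. Taking the majority answer of $O(k+1)$ repetitions of each
test makes the total error probability at most $1/3$. The running time is
$2^{k^{O(1)}}n^{O(1)}$.\qed

\subsection{Proving Theorem~\ref{thm:1.3}}
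\label{sec:6.2}

Consider the linear program that requires total value at least one on
every obstruction. Once the vertices of large value are deleted, a third
part of a junction contributes little to a cap, so most of the value lies
on the hole. This lets us use a single labeling, without any branching. We
finish by the region-growing method of Leighton and
Rao~\cite{LeightonR99} and Garg, Vazirani, and
Yannakakis~\cite{GargVY96}, which we spell out for vertex costs.

\begin{lem}
\label{lem:6.1}
Given rational values $x\colon V(G)\to[0,1]$, one can find in polynomial
time either an obstruction $O$ of $G$ with $x(V(O))<1$ or a solution of
$G$ of cost at most $(5+5\ln(n+1))L$, where $L=\sum_v c(v)x(v)$.
\end{lem}

\begin{proof}
Let $Z$ consist of the vertices $v$ with $x(v)\geq1/5$, so that
$c(Z)\leq5L$. If $G'=G-Z$ has a gem or house, then we output it.
Otherwise, we obtain a junction system $\JJ$ of $G'$ by
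Lemma~\ref{lem:3.2}. Let $\lambda=\lambda_\JJ$.

\smallskip
Claim~1: {\em A cycle $C$ of $G'$ with $\lambda(C)\ne0$ and
$x(V(C))\leq4/5$ yields in polynomial time an obstruction $O$ with
$x(V(O))<1$.}

We may take $C$ to be induced, and then it is a hole by
Lemma~\ref{lem:3.4}(1). If $\delta_f(C)=0$ for all sides $f$, then
$\pi(C)=1$, and $C$ is an odd hole by Lemma~\ref{lem:3.4}(2). Otherwise,
the proof of Lemma~\ref{lem:3.4}(4) constructs a cap within
$V(C)\cup\{z\}$ for a vertex $z$ of $G'$. Since $x(z)<1/5$, the claim
follows.

\smallskip
We now proceed in rounds on a graph $R$, initially $G'$, until $R$ is
empty. Each round starts by choosing a vertex $s$ of $R$. Let $d(v)$ be
the minimum of $x(V(P))$ over the $sv$-paths $P$ of $R$, or $\infty$ if
there is no such path. For $t\in[0,2/5]$, define
\[
B_t=\{v\in V(R): d(v)\leq t\},\qquad
D_t=\{v\in V(R): d(v)-x(v)\leq t<d(v)\}.
\]
Then $s\in B_t\cup D_t$, and every edge of $R$ leaving $B_t$ ends in
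$D_t$. Let $\vol(U)=\sum_{v\in U}c(v)x(v)$ and $\beta=\frac52\ln(n+1)$.

\smallskip
Claim~2: {\em Some $t\in[0,2/5]$ satisfies
$c(D_t)\leq\beta\,(L/n+\vol(B_t\cup D_t))$.}

If $L=0$, then $x$ is identically zero and $D_t$ is empty. Assume $L>0$,
and let $\Phi(t)=L/n+\int_0^t c(D_y)\,dy$. A vertex $v$ contributes at
most $c(v)x(v)$ to the integral, and it contributes only if
$v\in B_t\cup D_t$. Thus
$\Phi(t)\leq L/n+\vol(B_t\cup D_t)\leq(n+1)L/n$. If the claim failed, then
$\Phi'(t)>\beta\,\Phi(t)$ would hold for all but finitely many $t$. This
would give $\Phi(2/5)>e^{2\beta/5}\,\Phi(0)=(n+1)L/n$, a contradiction.

\smallskip
There are only $O(n)$ distinct pairs $(B_t,D_t)$. We choose one minimizing
the ratio of $c(D_t)$ to $L/n+\vol(B_t\cup D_t)$, or an arbitrary one if
$L=0$. It satisfies the inequality of Claim~2. If $B_t$ is nonempty, then
a shortest-path tree from $s$ spans $R[B_t]$, and each fundamental cycle
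$C$ of this tree in $R[B_t]$ has $x(V(C))\leq2t\leq4/5$. If one of these
cycles has a nonzero label, then we stop and output an obstruction by
Claim~1. Otherwise, $R[B_t]$ is $\lambda$-balanced. We then record $D_t$,
delete $B_t\cup D_t$ from $R$, and start the next round.

Suppose that no obstruction is output. Let $D$ be the union of the
recorded sets. There are at most $n$ rounds, and they delete disjoint
vertex sets from $R$. So $c(D)\leq2\beta L=5\ln(n+1)L$. Each component of
$G'-D$ lies in the set $B_t$ of a single round, and hence $G'-D$ is
$\lambda$-balanced. By Theorem~\ref{thm:3.1}(2), $Z\cup D$ is a solution
of $G$, and its cost is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.3}]
We use the rounding procedure in place of a separation oracle, as did
Carr, Fleischer, Leung, and Phillips~\cite{CarrFLP00}. For an integer $M$
with $0\leq M\leq c(V(G))$, let $Q_M$ be the polytope of all
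$x\in[0,1]^{V(G)}$ such that $\sum_v c(v)x(v)\leq M$ and $x(V(O))\geq1$
for every obstruction $O$. By Lemma~\ref{lem:2.1}, $Q_M$ is nonempty
whenever $G$ has a solution of cost at most $M$.

Each inequality defining $Q_M$ has polynomial encoding length. Given a
separation oracle, the ellipsoid method therefore finds a point of $Q_M$
or proves $Q_M$ empty in polynomial time~\cite{GLS88}. We answer a query
$x$ as follows. If $x$ violates a bound or the cost constraint, then we
return that inequality. Otherwise, we apply Lemma~\ref{lem:6.1}. If it
gives an obstruction, then we return the corresponding violated
inequality. If it gives a solution, then we halt. Should the method output
a point of $Q_M$, Lemma~\ref{lem:6.1} necessarily gives a solution for
that point. So each run either {\em succeeds} with a solution of cost at
most $(5+5\ln(n+1))M$, or proves that every solution costs more than $M$.

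The run for $M=c(V(G))$ succeeds. By binary search, we find an $M$ whose
run succeeds and such that either $M=0$ or the run for $M-1$ does not
succeed. The costs are integers, so this $M$ is at most the minimum cost
of a solution.
\end{proof}

\section{Concluding remarks}
\label{sec:7}

Parity vertex deletion has a $17^kn^{O(1)}$-time algorithm, and its
weighted version has a fixed-parameter algorithm and a logarithmic
approximation. Several questions remain. The base $17$ comes from
balancing Steps~A3 and~A4, whereas each resulting task needs only base
$4$. We do not know whether the problem has a polynomial kernel, or
whether its approximation ratio can match that of odd cycle transversal.
Finally, dropping the gem from the list of obstructions gives the
{\em Meyniel} graphs, a class of perfect graphs that contains both parity
graphs and chordal graphs. By Lemma~\ref{lem:3.4}(5), a graph with a gem
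has no junction system, so vertex deletion to Meyniel graphs would need a
more general structure than ours.

\end{document}
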